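\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\RHom}{\mathbf{R}\!\Hom}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\send}{\mathcal{E}\!\mathit{nd}\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
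\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

\begin{center}
\LARGE\textbf{3-hereditary algebras and Fano threefolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A tilting bundle on a smooth projective variety of dimension $n$ is $n$-hereditary when its endomorphism algebra has the least possible global dimension, namely $n$. Every Fano variety of dimension one or two has such a bundle. We determine what happens in dimension three. For a smooth Fano threefold, we show that the following are equivalent: it has a 3-hereditary tilting bundle, its anti-canonical cone has a non-commutative crepant resolution, and its third Betti number is zero. The main tool is a way of extending a tilting bundle across a blowup without raising the global dimension.
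\end{abstract}

All varieties in this paper are defined over the complex numbers.

\section{Introduction}

The $n$-hereditary algebras of Herschend--Iyama--Oppermann \cite{HIO} are the higher dimensional counterparts of path algebras of quivers, and projective geometry is one of the main places to find them. Following Chan \cite{C}, a tilting bundle $\cT$ on a smooth projective variety $X$ of dimension $n$ is called {\em $n$-hereditary} if
$$\Ext^i_X(\cT,\cT\otimes\omega_X^{-r})=0\quad\text{for all } i>0,\ r\geq 0.$$
The same bundles are called $n$-tilting in \cite{HIMO} and pullback in \cite{BF}, and they generalise the geometric helices of \cite{BP,BrS}. The condition says that $\End\cT$ has global dimension $n$, or equivalently, that $\cT$ is still tilting after pulling back to the Calabi--Yau variety $\operatorname{Tot}(\omega_X)$. When $X$ is Fano, the endomorphism ring of this pullback is a non-commutative crepant resolution (NCCR) of the anti-canonical ring
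$$R_X=\bigoplus_{r\geq0}H^0(X,\omega_X^{-r})$$
by a result of Van den Bergh \cite[Proposition~7.2]{VdB}.

The basic problem is to decide which varieties carry such a bundle. This asks for much more than a tilting bundle. For instance, all rational surfaces have tilting bundles \cite{HP}, but those with a 2-hereditary one are exactly the almost Fano surfaces. The Fano case is due to Van den Bergh \cite{VdB}. The full statement is the non-weighted case of Chan's conjecture \cite[Conjecture~1.1]{C} and was proved by Tomonaga \cite{T}, who also showed that in every dimension an $n$-hereditary tilting bundle forces $-K_X$ to be nef and big.

The existence proofs for surfaces rest on the stability of exceptional bundles along an anti-canonical curve, and no such theory is available for threefolds. The Fano threefolds for which we have found 3-hereditary tilting bundles in the literature are the four with an exceptional collection of length four \cite{BP,BF}, the toric ones \cite{PN}, and products. Our main result answers the question for all Fano threefolds.

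\begin{thm}\label{tmain}
{\rm [Proposition~\ref{pnec}, Theorem~\ref{tfano}]} The following are equivalent for a smooth Fano threefold $X$.
\begin{enumerate}
\item $X$ has a 3-hereditary tilting bundle.
\item The anti-canonical ring $R_X$ has an NCCR.
\item $b_3(X)=0$.
\end{enumerate}
\end{thm}

Condition iii) holds for 59 of the 105 families of Fano threefolds, and the theorem applies to every smooth member of these. Combining it with \cite[Propositions~4.3 and~6.1]{C} gives the following.

\begin{cor}
A smooth Fano threefold $X$ with $b_3(X)=0$ is derived equivalent to a tame 3-representation infinite algebra $\Lambda$. The Calabi--Yau fourfold $\operatorname{Tot}(\omega_X)$ has a tilting bundle whose endomorphism ring is the preprojective algebra of $\Lambda$.
\end{cor}

Most of the threefolds in question are blowups, and the heart of the paper is a general result about these. We call $h\colon X\to X_0$ an {\em admissible blowup} if it is obtained by first blowing up a disjoint union of points and smooth rational curves, and then finitely many fibres of the exceptional divisors over the curves.

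\begin{thm}\label{tintroblow}
{\rm [Theorem~\ref{tblowup}]} Let $h\colon X\to X_0$ be an admissible blowup of smooth projective threefolds and $\cT$ be a tilting bundle on $X_0$. Then $h^*\cT$ is a direct summand of a 3-hereditary tilting bundle on $X$ if and only if $\Ext^i_X(h^*\cT,h^*\cT\otimes\omega_X^{-1})=0$ for all $i>0$.
\end{thm}

The missing summands are syzygies of sheaves on the exceptional divisors. The point of the theorem is that they can be chosen so as to impose no vanishing conditions of their own.

The one condition that remains can fail for the usual tilting bundles made of line bundles. We therefore work with tilting bundles whose summands lie close together, which we call {\em narrow}. For these, the condition follows from a statement about a single linear system (Theorem~\ref{tcriterion}), and this can be checked by hand against the Mori--Mukai classification. The method also applies to some almost Fano threefolds (Example~\ref{esegre}), but we do not classify those, and we do not treat weighted threefolds.

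\vspace{2mm}\noindent
\textbf{Notation:} We write $D(X)$ for the bounded derived category of coherent sheaves on $X$. Tensor products of objects of $D(X)$ are derived. An object {\em generates} $D(X)$ if it lies in no proper thick subcategory, and $\add\cT$ consists of the direct summands of finite direct sums of copies of $\cT$. The ideal sheaf of a point $p$ is $\fm_p$.

\section{$n$-hereditary tilting bundles}

This section collects some known criteria for a tilting bundle to be $n$-hereditary. It ends with the implication ii) $\Rightarrow$ iii) of Theorem~\ref{tmain}.

Let $X$ be a smooth projective variety of dimension $n$. For $A,B\in D(X)$ we follow \cite{AI} in writing
$$A\geq B\quad\text{if}\quad\Hom(A,B[i])=0\ \text{ for all } i>0.$$
In either variable, this relation passes to direct summands and to extensions. If $A\geq B$, then $A[-s]\geq B[t]$ for all $s,t\geq0$. A tilting bundle is a vector bundle $\cT$ which generates $D(X)$ and satisfies $\cT\geq\cT$.

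For a tilting bundle, $\Lambda=\End\cT$ has finite global dimension and $\RHom(\cT,-)$ is a derived equivalence. So if $\RHom(\cT,A)$ is concentrated in degree zero, then $A$ is isomorphic to a bounded complex $\cdots\to P_1\to P_0$ with terms in $\add\cT$ and $P_0$ in degree zero. We call this a {\em $\cT$-resolution} of $A$.

\begin{prop}\label{pbasic}
\begin{enumerate}
\item A tilting bundle $\cT$ is $n$-hereditary if and only if $\cT\geq\cT\otimes\omega_X^{-1}$, if and only if $\End\cT$ has global dimension at most $n$.
\item The direct sum of a full exceptional collection of $n+1$ vector bundles on $X$ is an $n$-hereditary tilting bundle.
\item The external product of an $n$-hereditary and an $n'$-hereditary tilting bundle is $(n+n')$-hereditary.
\end{enumerate}
\end{prop}
\begin{proof}
Part i) is due to Buchweitz and Hille; see \cite[Section~1]{T}. We recall the argument. If $\cT\geq\cT\otimes\omega_X^{-1}$, then $\cT\otimes\omega_X^{-1}$ has a $\cT$-resolution. Twisting it resolves $\cT\otimes\omega_X^{-r-1}$ by objects of $\add(\cT\otimes\omega_X^{-r})$, so $\cT\geq\cT\otimes\omega_X^{-r}$ for all $r\geq0$ by induction. Furthermore
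$$\Ext^i_X(\cT,\cT\otimes\omega_X^{-1})\simeq\Ext_\Lambda^{n+i}(\Lambda^*,\Lambda),$$
and the global dimension of $\Lambda$, being finite, is the top degree in which $\Ext_\Lambda(\Lambda^*,\Lambda)$ is non-zero.

A collection as in ii) is strong by \cite[Proposition~3.3]{BP}. Its endomorphism algebra has an acyclic quiver with $n+1$ vertices, and so has global dimension at most $n$. Part iii) is the K\"unneth formula.
\end{proof}

An NCCR of a normal Gorenstein domain $R$ is an algebra $\End_RM$, with $M$ a non-zero finitely generated reflexive module, which has finite global dimension and is maximal Cohen--Macaulay over $R$. The implication i) $\Rightarrow$ ii) of Theorem~\ref{tmain} is \cite[Proposition~7.2]{VdB}.

\begin{prop}\label{pnec}
Let $X$ be a smooth Fano threefold. If $R=R_X$ has an NCCR, then $b_3(X)=0$.
\end{prop}
\begin{proof}
Let $\End_RM$ be an NCCR. The complement of the vertex in $\Spec R$ is a $\mathbb{G}_m$-torsor over $X$, and so is smooth. There $M$ is locally free, because a reflexive module with free endomorphism ring over a regular local ring is free \cite[Theorem~4.4]{AG}. Thus $\Ext^1_R(M,M)$ has finite length. A surjection $R^a\to M$ with kernel $\Omega$ gives an exact sequence
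$$0\to\End_RM\to M^a\to\Hom_R(\Omega,M)\to\Ext^1_R(M,M)\to0.$$
At the vertex, the first term has depth $4$ and the next two have depth at least $2$. The depth lemma forces $\Ext^1_R(M,M)=0$.

Over the completion $\hat R$ at the vertex, a finitely generated module without self-extensions is the completion of a graded module \cite[Proposition~6.1]{KMV}. We may therefore replace $M$ by a graded module, locally free of positive rank away from the vertex, such that the completion of $\Pi=\End_RM$ has finite global dimension. Completion commutes with Ext and is faithful on finitely generated graded modules. Hence every finitely generated graded $\Pi$-module has a finite graded projective resolution. By Krull--Schmidt, its terms are sums of shifts of the modules $\Hom_R(M,M_i)$, where $M_1,\ldots,M_s$ are the indecomposable graded summands of $M$.

Now let $N$ be any finitely generated graded $R$-module. Resolve $\Hom_R(M,N)$ in this way and apply $-\otimes_\Pi M$, which is a Morita equivalence away from the vertex. We find that the sheaf on $X$ defined by $N$ has a finite resolution by sums of the bundles $\cM_i\otimes\omega_X^r$, $r\in\mathbb{Z}$, where $\cM_i$ is defined by $M_i$. Since $(1-[\omega_X])^4=0$ in $K_0(X)$, the group $K_0(X)$ is finitely generated. In particular $CH^2(X)\otimes\mathbb{Q}$ is finite dimensional.

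On the other hand, $CH_0(X)=\mathbb{Z}$ as $X$ is rationally connected. So the Abel--Jacobi map sends the homologically trivial classes in $CH^2(X)$ onto the intermediate Jacobian \cite[Theorem~1]{BS}. This is a real torus of dimension $b_3(X)$, which has finite rank as an abelian group only if $b_3(X)=0$.
\end{proof}

\section{Extending a tilting bundle along a birational morphism}

We now give the construction on which the rest of the paper depends. It is a form of the gluing of silting objects \cite{AI,LVY}, and plays the role that universal extensions play in \cite{VdB,HP}. The extra feature is that it also controls the Ext groups twisted by a fixed object $\cK$.

We fix a birational morphism $f\colon Y\to Y'$ of smooth projective varieties and a tilting bundle $\cT'$ on $Y'$, and put $\cT_0=f^*\cT'$. We also fix a coherent sheaf $G$ on $Y$, locally of projective dimension at most one, such that
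\begin{equation}\label{eG}
\RHom(G,\cT_0)=0,\quad G\geq G,\quad\cT_0\geq G,\quad\cT_0\oplus G\text{ generates }D(Y).
\end{equation}
Let $L$ be the cone of the counit, so there is a triangle
$$\bL f^*\bR f_*G\longrightarrow G\longrightarrow L.$$

\begin{prop}\label{pglue}
Let $\cK\in D(Y)$ satisfy $\cT_0\geq\cT_0\otimes\cK$. Suppose there is an integer $j\geq1$ such that $L$ has cohomology only in degrees $\leq-j$ and
\begin{itemize}
\item[a)] $G[-j]\geq\cT_0\otimes\cK$,
\item[b)] $\cT_0\geq L[-j]\otimes\cK$,
\item[c)] $G\geq L\otimes\cK$.
\end{itemize}
Then there is a vector bundle $N$ such that $\cT=\cT_0\oplus N$ is a tilting bundle and $\cT\geq\cT\otimes\cK$.
\end{prop}
\begin{proof}
The complex $\RHom(\cT',\bR f_*G)=\RHom(\cT_0,G)$ is concentrated in degree zero, so $\bR f_*G$ has a $\cT'$-resolution. Its pullback is a bounded complex $P=(\cdots\to P_1\to P_0)$ in $\add\cT_0$ which represents $\bL f^*\bR f_*G$.

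We first note that the four inequalities in the hypothesis also hold with $\cO_Y$ in place of $\cK$. Indeed, $\bL f^*$ is fully faithful, which gives $\cT_0\geq\cT_0$ and $\RHom(\cT_0,L)=0$. By \eqref{eG} we have $\RHom(G,\cT_0)=0$, and hence $\RHom(G,L)=\RHom(G,G)$.

Let $P'=(P_{j-1}\to\cdots\to P_0)$, a subcomplex of $P$, and let $P''=P/P'$. Define $N\in D(Y)$ by letting $N[j]$ be the cone of the composite $P'\to P\to G$. This definition and the octahedral axiom give two triangles
\begin{gather}
G[-j]\longrightarrow N\longrightarrow P'[1-j],\label{esource}\\
P''[-j]\longrightarrow N\longrightarrow L[-j].\label{etarget}
\end{gather}
The terms of $P'[1-j]$ lie in degrees $\geq0$, and those of $P''[-j]$ lie in degrees $\leq0$.

By \eqref{etarget}, $N$ has no cohomology in positive degrees. The derived fibres of $G$ at closed points lie in degrees $-1$ and $0$, so by \eqref{esource}, those of $N$ lie in degrees $\geq0$. All derived fibres of $N$ are thus concentrated in degree zero, and $N$ is a vector bundle. Triangle \eqref{esource} also shows that $\cT=\cT_0\oplus N$ generates $D(Y)$.

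To compute Ext groups we use \eqref{esource} in the first variable and \eqref{etarget} in the second. By \eqref{esource}, $\cT$ is built, using extensions and direct summands, from the objects
$$G[-j]\quad\text{and}\quad\cT_0[-s],\ s\geq0.$$
By \eqref{etarget}, it is built in the same way from the objects
$$L[-j]\quad\text{and}\quad\cT_0[t],\ t\geq0.$$
Take $A$ from the first list and $B$ from the second. The four inequalities give $A\geq B\otimes\cK$, and their versions for $\cO_Y$ give $A\geq B$. Hence $\cT\geq\cT\otimes\cK$ and $\cT\geq\cT$.
\end{proof}

\section{Blowups of threefolds}\label{sblow}

Here we verify the hypotheses of Proposition~\ref{pglue} for the blowup of a rational curve or a point, and deduce Theorem~\ref{tintroblow}.

In the next two lemmas, $Y'$ is a smooth projective threefold with a tilting bundle $\cT'$, the morphism $f\colon Y\to Y'$ is a blowup with exceptional divisor $\iota\colon E\hookrightarrow Y$, and $\cT_0=f^*\cT'$. Sheaves on $E$ will be regarded as sheaves on $Y$. For a vector bundle $\cV$ on $E$ and $A\in D(Y)$, Grothendieck duality gives
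\begin{equation}\label{edual}
\RHom_Y(\cV,A)\simeq\RG\big(E,\cV^\vee\otimes\bL\iota^*A\otimes\cO_E(E)\big)[-1].
\end{equation}
Both $G$ and $L$ will be supported on $E$, so conditions a), b), c) depend only on the restriction of $\cK$ to a neighbourhood of $E$.

\begin{lemma}\label{lcurve}
Let $f$ be the blowup of a smooth rational curve $C$, and let $\cJ\subseteq\cO_Y$ be the ideal sheaf of $m\geq0$ distinct fibres $\ell_1,\ldots,\ell_m$ of $\pi\colon E\to C$. Suppose that $\cK\in D(Y)$ is isomorphic to $\cJ\otimes\omega_Y^{-1}$ near $E$, and that $\cT_0\geq\cT_0\otimes\cK$. Then $\cT_0$ is a summand of a tilting bundle $\cT$ with $\cT\geq\cT\otimes\cK$.
\end{lemma}
\begin{proof}
Identify $C$ with $\PP^1$ and let $U=\cO_C(u)\oplus\cO_C(u+1)$, where $u$ is so large that
\begin{equation}\label{eu}
H^1(C,\cT'^\vee\otimes U)=0=H^1\big(C,\cT'^\vee\otimes U\otimes\cO_C(2-m)\big).
\end{equation}
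We will apply Proposition~\ref{pglue} with $G=\pi^*U$ and $j=2$.

By Orlov's blowup formula \cite{O2}, the functor $\iota_*\pi^*$ is fully faithful and there is a semiorthogonal decomposition $D(Y)=\langle\bL f^*D(Y'),\iota_*\pi^*D(C)\rangle$. Since $U$ is a tilting bundle on $C$ and $\bR f_*G=U$, this and \eqref{eu} give \eqref{eG}.

Let $\mathcal{N}$ be the normal bundle of $C$. The Koszul complex shows, as in \cite[Proposition~11.12]{Huy}, that $\bL f^*U$ has two cohomology sheaves. They are $G$ in degree $0$, and $\pi^*U\otimes\ker(\pi^*\mathcal{N}^\vee\to\cO_E(-E))$ in degree $-1$. Therefore
$$L[-2]\simeq\pi^*(U\otimes\det\mathcal{N}^\vee)\otimes\cO_E(E).$$
Now $\omega_Y^{-1}=f^*\omega_{Y'}^{-1}(-E)$, and $\bL\iota^*\cJ=\iota^*\cJ$ because $\cJ$ is torsion free. The adjunction formula for $C$ gives
$$L[-2]\otimes\cK\simeq\pi^*(U\otimes\omega_C^{-1})\otimes\iota^*\cJ,$$
which is a sheaf on $E$.

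We check b) first. There is an exact sequence
$$0\longrightarrow\bigoplus_k\cO_{\ell_k}(-E)\longrightarrow\iota^*\cJ\longrightarrow\cO_E\Big(-\sum_k\ell_k\Big)\longrightarrow0,$$
and $\cO_{\ell_k}(-E)$ has degree one. So $\bR\pi_*\iota^*\cJ$ is a sheaf on $C$ which surjects onto $\cO_C(-m)$ with kernel of finite length. Condition b) now follows from the second vanishing in \eqref{eu}.

Conditions a) and c) say that $\Ext^i_Y(G,\cS)=0$ for $i\geq3$, where $\cS$ is $\cT_0\otimes\cK$ or $L[-2]\otimes\cK$. In both cases $\cS$ is a sheaf near $E$. By \eqref{edual}, these groups vanish for $i\geq4$, and
$$\Ext^3_Y(G,\cS)\simeq H^2\big(E,\pi^*U^\vee\otimes\iota^*\cS(E)\big)\simeq H^1\big(C,U^\vee\otimes R^1\pi_*(\iota^*\cS(E))\big).$$
On a general fibre of $\pi$, the sheaf $\iota^*\cS(E)$ is a sum of line bundles of degree $0$ in the first case and of degree $-1$ in the second. Hence $R^1\pi_*(\iota^*\cS(E))$ has finite support and the last group is zero.
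\end{proof}

\begin{lemma}\label{lpoint}
Let $f$ be the blowup of a point $p$. Suppose that $\cK\in D(Y)$ is isomorphic to $\omega_Y^{-1}$ near $E$, and that $\cT_0\geq\cT_0\otimes\cK$. Then $\cT_0$ is a summand of a tilting bundle $\cT$ with $\cT\geq\cT\otimes\cK$.
\end{lemma}
\begin{proof}
Here $E\simeq\PP^2$, with $\cO_E(E)=\cO_E(-1)$ and $\omega_Y^{-1}|_E=\cO_E(2)$, and $\cT_0|_E$ is trivial. We take $G=\cO_{2E}\oplus\cO_E(1)$ and $j=1$. Note the exact sequence
\begin{equation}\label{e2E}
0\longrightarrow\cO_E(1)\longrightarrow\cO_{2E}\longrightarrow\cO_E\longrightarrow0.
\end{equation}
For a vector bundle $\cS$ on $E$, formula \eqref{edual} yields a triangle
\begin{equation}\label{eEE}
\RG(\cS(-a))\longrightarrow\RHom_Y(\cO_E(a),\cS)\longrightarrow\RG(\cS(-a-1))[-1].
\end{equation}

Orlov's formula reads $D(Y)=\langle\bL f^*D(Y'),\cO_E,\cO_E(1)\rangle$, and $\bR f_*G$ is a sheaf of finite length. This gives all of \eqref{eG} except for $G\geq G$. For $\cS=\cO_E$ or $\cO_E(1)$, the bundle $\cS$ has no higher cohomology and $\cS(-2)$ has no cohomology at all. The resolution $\cO_Y(-2E)\to\cO_Y$ of $\cO_{2E}$ then shows $\cO_{2E}\geq\cS$, and \eqref{eEE} shows $\cO_E(1)\geq\cS$. By \eqref{e2E} we get $G\geq G$.

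The cohomology of $\bL f^*\cO_p$ in degree $-s$ is $\Omega^s_E(s)$ \cite[Proposition~11.12]{Huy}. On cohomology in degree zero, the counit is an isomorphism for $\cO_E$. For $\cO_E(1)$ it is the evaluation map $\cO_E^3\to\cO_E(1)$, which is surjective with kernel $\Omega^1_E(1)$. The cone of the counit is an exact functor, so $L$ is an iterated extension of objects
$$\Omega_E^1(1)[s]\quad\text{and}\quad\cO_E(-1)[s],\qquad s\geq1.$$
In particular $L$ has cohomology only in degrees $\leq-1$. Also, $L\otimes\cK$ is an iterated extension of objects $\cS[s]$ with $s\geq1$ and $\cS=\Omega^1_E(3)$ or $\cO_E(1)$.

For these two bundles, $\cS$, $\cS(-1)$ and $\cS(-2)$ have no higher cohomology. Thus $\cT_0\geq\cS$, which gives b). By \eqref{eEE}, $\Ext^i_Y(\cO_E(a),\cS)=0$ for $a=0,1$ and $i\geq2$, which gives c). Finally, \eqref{edual} shows that $\RHom_Y(\cO_E(a),\cT_0\otimes\cK)$ is a sum of copies of $\RG(\cO_E(1-a))[-1]$. For $a=0,1$ this is concentrated in degree one, so a) holds too.
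\end{proof}

\begin{thm}\label{tblowup}
Let $h\colon X\to X_0$ be an admissible blowup of smooth projective threefolds and $\cT$ be a tilting bundle on $X_0$. Then $h^*\cT$ is a summand of a 3-hereditary tilting bundle if and only if $h^*\cT\geq h^*\cT\otimes\omega_X^{-1}$.
\end{thm}
\begin{proof}
The condition is necessary by definition. For the converse, factor $h$ into single blowups
$$X=X_r\longrightarrow X_{r-1}\longrightarrow\cdots\longrightarrow X_0,$$
with the fibres blown up last. Each centre is a point or a smooth rational curve. Let $g_s\colon X\to X_s$ be the induced morphism and $\cK_s=\bR g_{s*}\omega_X^{-1}$. We prove by induction on $s$ that $X_s$ has a tilting bundle $\cT^{(s)}$, with the pullback of $\cT$ as a summand, such that $\cT^{(s)}\geq\cT^{(s)}\otimes\cK_s$. For $s=0$ this is our hypothesis, by the projection formula.

Let $f\colon X_s\to X_{s-1}$ have exceptional divisor $E$. Since $\bR f_*\cK_s=\cK_{s-1}$, the bundle $\cT_0=f^*\cT^{(s-1)}$ satisfies $\cT_0\geq\cT_0\otimes\cK_s$. If $f$ blows up a point, then $g_s$ is an isomorphism near $E$ and Lemma~\ref{lpoint} applies. If $f$ blows up a curve, then near $E$ the morphism $g_s$ is the blowup of a possibly empty union of fibres of $E$. Writing $\cJ$ for its ideal sheaf, we have $\cK_s\simeq\cJ\otimes\omega_{X_s}^{-1}$ there, and Lemma~\ref{lcurve} applies.

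As $\cK_r=\omega_X^{-1}$, the bundle $\cT^{(r)}$ is 3-hereditary by Proposition~\ref{pbasic}.
\end{proof}

To use the theorem, we need to know $\bR h_*\omega_X^{-1}$. Suppose that $h$ blows up the curves $C_i$ and the points $p_k$, and then the fibres over distinct points $q_l\in\bigcup C_i$. We refer to the $q_l$ as {\em marked points}. The {\em centre} of $h$ is the subscheme $Z\subset X_0$ with ideal sheaf
$$\cI_Z=\prod_i\cI_{C_i}\prod_k\fm_{p_k}^2\prod_l\fm_{q_l}.$$
Note that $\cO_Z\to\bigoplus_i\cO_{C_i}$ is surjective with kernel of finite length.

\begin{lemma}\label{lcentre}
We have $\cI_Z\cdot\cO_X=\cO_X(-K_{X/X_0})$ and $\bR h_*\omega_X^{-1}\simeq\cI_Z\otimes\omega_{X_0}^{-1}$.
\end{lemma}
\begin{proof}
Away from the marked points these are the standard formulas for a smooth blowup. Near a marked point $q\in C$, let $f\colon Y\to X_0$ be the blowup of $C$, with exceptional divisor $E$ and fibre $\ell$ over $q$. Then $\cI_C\cO_Y=\cO_Y(-E)$ and $\fm_q\cO_Y=\cI_\ell$, which gives the first formula. The derived pushforward of $\cO_X(-K_{X/X_0})$ to $Y$ is $\cI_\ell(-E)$, the kernel of $\cO_Y(-E)\to\cO_\ell(-E)$. Applying $\bR f_*$ to this map gives the surjection $\cI_C\to\cI_C/\fm_q\cI_C$, and the second formula follows.
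\end{proof}

\section{Narrow tilting bundles}

The purpose of this section is to reduce the hypothesis of Theorem~\ref{tblowup} to a condition on one line bundle. Let $Z\subset X_0$ be the centre of an admissible blowup. We say that a vector bundle $\cB$ on $X_0$ is {\em $Z$-complete} if the restriction map $H^0(X_0,\cB)\to H^0(Z,\cB|_Z)$ is surjective. The following is a version of Castelnuovo's base point free pencil trick.

\begin{lemma}\label{lmult}
Let $\cB$ be $Z$-complete and $\cV$ be a globally generated vector bundle. Suppose that on each curve $C_i$, every line bundle summand of $\cB|_{C_i}$ has degree at least $\deg\cV|_{C_i}-1$. Then $\cV\otimes\cB$ is $Z$-complete.
\end{lemma}
\begin{proof}
Let $\cV'$ be the kernel of $H^0(\cV)\otimes\cO\to\cV$. The line bundle summands of $\cV'|_{C_i}$ have degrees $\leq0$ which add up to $-\deg\cV|_{C_i}$. So each has degree at least $-\deg\cV|_{C_i}$, and $H^1(C_i,\cV'\otimes\cB)=0$. It follows that $H^1(Z,\cV'\otimes\cB)=0$. Hence $H^0(\cV)\otimes H^0(Z,\cB)\to H^0(Z,\cV\otimes\cB)$ is surjective, and all sections in its image lift to $X_0$.
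\end{proof}

\begin{defn}
Let $H$ be a nef divisor on a smooth projective variety such that $-K-2H$ is nef. A vector bundle $\cV$ is {\em $H$-small} if it is globally generated and $H-c_1(\cV)$ is nef. A vector bundle $\cT$ is {\em $H$-narrow} if both $\cT$ and $\cT^\vee(H)$ are direct summands of direct sums of tensor products of $H$-small bundles.
\end{defn}

For example, let $\cV$ be globally generated of rank $e$ with $\det\cV=\cO(H)$. Then each $\bigwedge^i\cV$, $0\leq i\leq e$, is $H$-narrow, since $(\bigwedge^i\cV)^\vee(H)\simeq\bigwedge^{e-i}\cV$.

\begin{thm}\label{tcriterion}
Let $X_0$ be a smooth projective threefold with an $H$-narrow 3-hereditary tilting bundle, and let $X\to X_0$ be an admissible blowup with centre $Z$. If $\cM=\cO(-K_{X_0}-H)$ is $Z$-complete, then $X$ has a 3-hereditary tilting bundle.
\end{thm}
\begin{proof}
Consider the $Z$-complete bundles whose line bundle summands on each $C_i$ have degree at least $H\cdot C_i$. This class contains $\cM$, because $-K_{X_0}-2H$ is nef. It is closed under direct sums and summands. By Lemma~\ref{lmult}, it is closed under tensoring with $H$-small bundles. So if $\cT$ is the given tilting bundle, the class contains
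$$\cB=\cT\otimes\cT^\vee(H)\otimes\cM=\send\cT\otimes\omega_{X_0}^{-1}.$$
Thus $\cB$ is $Z$-complete and $H^1(Z,\cB)=0$. As $\cT$ is 3-hereditary, $\cB$ has no higher cohomology on $X_0$, and hence neither has $\cI_Z\otimes\cB$. By Lemma~\ref{lcentre}, this is the condition in Theorem~\ref{tblowup}.
\end{proof}

We now need a supply of narrow tilting bundles. Let $\cQ=T_{\PP^n}(-1)$ be the tautological quotient bundle on $\PP^n$. By \cite{Bei}, the bundles $\bigwedge^i\cQ$, $0\leq i\leq n$, form a full exceptional collection. Their sum is $n$-hereditary by Proposition~\ref{pbasic}, and it is narrow for the hyperplane class. The case $n=2$ lets us treat two families of threefolds together.

\begin{prop}\label{pdivisor}
Let $X\subset\PP^2\times\PP^2$ be a smooth divisor of bidegree $(d,1)$, where $d=1$ or $2$. Then $X$ has a 3-hereditary tilting bundle. If $d=1$, it may be chosen $H$-narrow for $\cO(H)=\cO(1,1)$.
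\end{prop}
\begin{proof}
Write the equation of $X$ as $\sum_i F_i(x)y_i=0$. The $F_i$ have no common zero, since $X$ would be singular somewhere above such a point. So the first projection is a $\PP^1$-bundle. Let $\cB=\cO\oplus\cQ\oplus\cO(1)$ on the first factor, and use the same letter for its pullback. By the projective bundle formula \cite{O2}, $\cT=\cB\oplus\cB(0,1)$ generates $D(X)$, both summands have no higher self-extensions, and $\RHom(\cB(0,1),\cB)=0$.

Put $\cE=\send\cB$ on $\PP^2$. We have $H^1(\cE)=0$ and $H^2(\cE(-1))=\Hom(\cB,\cB(-2))^*=0$. Thus $\cE$ is 1-regular, so $\cE(a)$ has no higher cohomology for $a\geq0$, and $H^2(\cE(a))=0$ for $a\geq-1$. The ideal sequence of $X$ now gives
$$H^i(X,\cE(a,b))\simeq H^{i+1}(\PP^2,\cE(a-d))\otimes H^0(\PP^2,\cO(b-1))$$
for $i>0$, $a\geq0$ and $b\geq1$. This vanishes if $i\geq2$ or if $a-d\geq-1$. Since $\omega_X^{-1}=\cO(3-d,2)$ and $3-2d\geq-1$, we obtain $\cT\geq\cT\otimes\omega_X^{-1}$.

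Taking $(a,b)=(0,1)$, we see that the only possible higher self-extension group of $\cT$ is $\Ext^1(\cB,\cB(0,1))$, and that it is zero for $d=1$. In that case $\cT$ is a 3-hereditary tilting bundle. It is $H$-narrow, because $\cO$, $\cQ$, $\cO(1,0)$ and $\cO(0,1)$ are $H$-small and $\cT^\vee(H)\simeq\cT$.

For $d=2$, use a basis of $\Ext^1(\cB,\cB(0,1))$ to form the universal extension
$$0\longrightarrow\cB(0,1)^e\longrightarrow\tilde\cB\longrightarrow\cB\longrightarrow0.$$
Then $\tilde\cT=\tilde\cB\oplus\cB(0,1)$ generates $D(X)$ and satisfies $\tilde\cT\geq\cB$ and $\tilde\cT\geq\cB(0,1)$. So it is a tilting bundle. It is built from summands of $\cT$ by extension, whence $\tilde\cT\geq\tilde\cT\otimes\omega_X^{-1}$.
\end{proof}

We write $W$ for the flag threefold, which is the case $d=1$ above, $Q\subset\PP^4$ for the smooth quadric, and $V_5\subset\PP^6$ for the smooth three dimensional linear section of $\operatorname{Gr}(2,5)$.

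\begin{prop}\label{pbases}
Each of the following threefolds has an $H$-narrow 3-hereditary tilting bundle. The last row gives $\cM=\cO(-K_{X_0}-H)$.
$$\begin{array}{c|cccccc}
X_0&\PP^3&Q&V_5&W&\PP^1\times\PP^2&(\PP^1)^3\\\hline
\cO(H)&\cO(1)&\cO(1)&\cO(1)&\cO(1,1)&\cO(1,1)&\cO(1,1,1)\\
\cM&\cO(3)&\cO(2)&\cO(1)&\cO(1,1)&\cO(1,2)&\cO(1,1,1)
\end{array}$$
\end{prop}
\begin{proof}
In each case $-K_{X_0}-2H$ is nef. We have already dealt with $\PP^3$ and $W$. For the two products, take external products of the bundles $\bigoplus_i\bigwedge^i\cQ$ on the factors.

On $Q$ we have Kapranov's full exceptional collection $(\cO(-1),\cS,\cO,\cO(1))$, where the spinor bundle $\cS^\vee$ is globally generated with determinant $\cO(1)$ \cite{Kap}. Mutating $\cO(1)$ past $\cO$ and dualising gives $(\cO,\cQ|_Q,\cS^\vee,\cO(1))$.

On $V_5$, let $\mathcal{U}$ and $\mathcal{R}$ be the tautological sub and quotient bundles from $\operatorname{Gr}(2,5)$. Orlov's full exceptional collection is $(\mathcal{U},\mathcal{R}^\vee,\cO,\cO(1))$ \cite{O1}. Moving the last term to the front by Serre duality and dualising gives $(\cO,\mathcal{R},\mathcal{U}^\vee,\cO(1))$.

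In both of the new collections, every term other than $\cO$ is globally generated with determinant $\cO(1)$. Their sums are therefore $H$-narrow, and they are 3-hereditary by Proposition~\ref{pbasic}.
\end{proof}

\section{3-hereditary tilting bundles on Fano threefolds}

We can now finish the proof of Theorem~\ref{tmain}. We use the classification of Fano threefolds by Iskovskikh and Mori--Mukai \cite{IP,MM}, with the numbering of \cite{Bel}. It shows that there are 59 families with $b_3=0$, of which 28 are the following:
\begin{itemize}
\item the 18 toric Fano threefolds;
\item the 5 families $\PP^1\times S$, with $S$ a del Pezzo surface of degree at most $5$;
\item $Q$, $V_5$ and the prime Fano threefolds $V_{22}$ of genus $12$;
\item $W$ and the divisors of bidegree $(2,1)$ in $\PP^2\times\PP^2$ (families 2-32 and 2-24).
\end{itemize}
Every member of the other 31 families is an admissible blowup as in the table below. All curves listed are smooth and rational, and curves in the same entry are disjoint. The multidegree of a curve records the degrees of the hyperplane classes of the factors.

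\begin{center}
\begin{tabular}{l|l|l}
$X_0$&family&curves and points blown up\\\hline
$\PP^3$&2-27, 2-30&a twisted cubic, resp.\ a conic\\
&3-12, 3-18&a line and a twisted cubic, resp.\ a line and a conic\\
&3-16, 3-23&a twisted cubic, resp.\ a conic, with one marked point\\
&4-6&three lines\\\hline
$Q$&2-21, 2-29, 2-31&a rational normal curve of degree $4$, $2$, $1$\\
&3-10, 3-15, 3-20&two conics; a line and a conic; two lines\\
&3-19&two points which do not lie on a line of $Q$\\
&4-4, 5-1&a conic with two, resp.\ three, marked points\\\hline
$V_5$&2-20, 2-22, 2-26&a rational normal curve of degree $3$, $2$, $1$\\\hline
$W$&3-24, 4-7&one line, resp.\ two lines\\
&3-13&a $(2,2)$-curve embedded by both projections\\\hline
$\PP^1\times\PP^2$&3-5, 3-8, 3-22&an $(a,2)$-curve embedded in $\PP^2$ by the\\
&&projection, $a=5,4,0$\\
&3-17, 3-21&a $(1,2)$-curve, resp.\ a $(2,1)$-curve\\
&4-5&a $(2,1)$-curve and a $(1,0)$-curve\\\hline
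$(\PP^1)^3$&4-8, 4-3, 4-13&a $(1,1,a)$-curve, $a=0,2,3$
\end{tabular}
\end{center}

These are the descriptions given in \cite{MM}, apart from the following six.

Families 3-16, 3-23 and 4-4 are given there by first blowing up the marked points and then the strict transform of the curve $C$. The two orders give the same threefold, since near a marked point $q$ both produce the blowup of $\fm_q\cI_C$. Family 3-24 is given as $W\times_{\PP^2}\mathbb{F}_1$, which is the blowup of $W$ along a fibre of $W\to\PP^2$.

Families 3-8 and 3-17 are given as divisors in $\mathbb{F}_1\times\PP^2$ and $\PP^1\times\PP^1\times\PP^2$. These are $\PP^1$-bundles over $\PP^1\times\PP^2$, and the divisors have degree one on the fibres. They correspond to sections of $\cO(0,2)\oplus\cO(1,2)$ and $\cO(1,1)^2$ respectively. Such a divisor is smooth exactly when the section vanishes transversally, and it is then the blowup of the zero locus. For 3-8, this locus is a smooth divisor of bidegree $(1,4)$ in the product of $\PP^1$ with a smooth conic. For 3-17 it is a smooth connected $(1,2)$-curve. Both agree with the table.

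\begin{lemma}\label{lcomplete}
For each Fano threefold $X$ in the table, the line bundle $\cM$ of Proposition~\ref{pbases} is $Z$-complete.
\end{lemma}
\begin{proof}
We begin with a general remark. If $\cI_Z\otimes\cM$ is globally generated, then so is $\omega_X^{-1}\otimes h^*\cO(-H)$, by Lemma~\ref{lcentre}. Since $X$ is Fano, Kodaira vanishing gives
$$H^1(X_0,\cI_Z\otimes\cM)=H^1\big(X,\omega_X^{-1}\otimes h^*\cO(-H)\big)=0,$$
and $\cM$ is $Z$-complete.

\vspace{1mm}\noindent{\em The case $X_0=\PP^3$.}
The ideal sheaf of a point or a line is generated by linear forms, and that of a conic or a twisted cubic by quadrics. In all seven families, the product $\cI_Z$ is thus generated by cubics, and the remark applies.

\vspace{1mm}\noindent{\em The case $X_0=Q$.}
A line, a conic, and a pair of points not on a line of $Q$ are each cut out on $Q$ by linear forms. Two points of a smooth conic are such a pair, since $Q$ contains no plane. A rational normal quartic is cut out by quadrics. So $\cI_Z(2)$ is globally generated in every family except 5-1.

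In family 5-1, every section of $\cM$ on the conic $C$ lifts to $Q$. It therefore suffices to show that $H^0(\cI_C(2))$ surjects onto $\cI_C/\cI_Z=\bigoplus_{l=1}^3\cI_C/\fm_{q_l}\cI_C$. The three marked points are not collinear, so for each $l$ there is a linear form which vanishes at the other two but not at $q_l$. Multiplying it by the linear forms which generate $\cI_C$ gives the $l$-th summand.

\vspace{1mm}\noindent{\em The case $X_0=V_5$.}
A rational normal curve is linearly normal, which is the assertion.

\vspace{1mm}\noindent{\em The case $X_0=W$.}
Here $\cM$ is very ample, and a line or a pair of disjoint lines is linearly normal. In family 3-13, $\cO(1,0)$ is $Z$-complete because it maps the curve isomorphically onto a conic. Now apply Lemma~\ref{lmult} with $\cV=\cO(0,1)$.

\vspace{1mm}\noindent{\em The case $X_0=\PP^1\times\PP^2$.}
In families 3-5, 3-8, 3-22 and 3-21, the curve maps isomorphically onto a conic or a line in $\PP^2$, so $\cO(0,1)$ is $Z$-complete. By Lemma~\ref{lmult}, so is $\cO(0,2)$, and then so is $\cO(1,2)$. The last step requires $4\geq a-1$ for an $(a,2)$-curve and $2\geq2-1$ for a $(2,1)$-curve, and these hold. In family 3-17, $\cO(1,0)$ is $Z$-complete, and we apply Lemma~\ref{lmult} twice with $\cV=\cO(0,1)$.

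In family 4-5, we have just seen that sections of $\cM$ on the $(2,1)$-curve $C_1$ lift. Let $\lambda=0$ be the image of $C_1$ in $\PP^2$. The other curve is $C_2=\PP^1\times\{y\}$, and $\lambda(y)\neq0$ as the curves are disjoint. The sections in $\lambda^2H^0(\cO(1,0))$ vanish on $C_1$ and restrict onto $H^0(C_2,\cM)$.

\vspace{1mm}\noindent{\em The case $X_0=(\PP^1)^3$.}
The bundle $\cO(1,0,0)$ is $Z$-complete. By Lemma~\ref{lmult}, so is $\cO(1,1,0)$, and then so is $\cO(1,1,1)$, because $2\geq a-1$.
\end{proof}

\begin{thm}\label{tfano}
Every smooth Fano threefold with $b_3=0$ has a 3-hereditary tilting bundle.
\end{thm}
\begin{proof}
For the 31 families in the table, combine Theorem~\ref{tcriterion}, Proposition~\ref{pbases} and Lemma~\ref{lcomplete}. Families 2-24 and 2-32 are covered by Proposition~\ref{pdivisor}.

The remaining cases are known. The threefolds $Q$, $V_5$ and $V_{22}$ have full exceptional collections of four vector bundles \cite{Kap,O1,K1,K2}, so Proposition~\ref{pbasic}ii) applies. Every del Pezzo surface has a 2-hereditary tilting bundle \cite{VdB,T}, so Proposition~\ref{pbasic}iii) applies to $\PP^1\times S$. Finally, Prabhu-Naik \cite{PN} shows that every smooth toric Fano variety of dimension at most four has a full strong exceptional collection of line bundles whose sum pulls back to a tilting bundle on the total space of the canonical bundle. In dimension three, this sum is a 3-hereditary tilting bundle.
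\end{proof}

Together with \cite[Proposition~7.2]{VdB} and Proposition~\ref{pnec}, this proves Theorem~\ref{tmain}.

\section{Examples}

The construction is explicit enough to write the bundles down. We do this in one case, and then give an example which is not Fano.

\begin{eg}
Let $f\colon X\to\PP^3$ be the blowup of a twisted cubic $C$, and let $\cT'=\cO\oplus\cQ\oplus\bigwedge^2\cQ\oplus\cO(1)$. The summands of $\cT'|_C$ have degrees between $0$ and $3$, so \eqref{eu} holds with $u=2$. For the line bundles of degrees $2$ and $3$ on $C$, Beilinson's theorem gives the $\cT'$-resolutions
$$\textstyle\cO^9\longrightarrow\cQ^6\xrightarrow{\ \alpha\ }(\bigwedge^2\cQ)^3\qquad\text{and}\qquad\cO^8\longrightarrow\cQ^5\xrightarrow{\ \beta\ }(\bigwedge^2\cQ)^2\oplus\cO(1).$$
By \eqref{esource}, the new summands are the kernels of $f^*\alpha$ and $f^*\beta$. These are vector bundles of ranks $9$ and $8$, and
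$$f^*\cT'\oplus\ker f^*\alpha\oplus\ker f^*\beta$$
is a 3-hereditary tilting bundle on $X$.
\end{eg}

\begin{eg}\label{esegre}
Let $X$ be the blowup of $\PP^3$ at the four coordinate points and $(1:1:1:1)$. It is a small resolution of the Segre cubic, and is almost Fano but not Fano. A cubic form which is singular at the coordinate points can be written as $\sum_ia_i\prod_{k\neq i}x_k$. If it is singular at the fifth point too, then $\sum_{i\neq k}a_i=0$ for every $k$, so it is zero. The restriction $H^0(\cO(3))\to H^0(\cO_Z(3))$ is thus an injection between spaces of dimension $20$, and $\cO(3)$ is $Z$-complete. By Theorem~\ref{tcriterion}, $X$ has a 3-hereditary tilting bundle. The same holds for the blowup at any subset of these five points.
\end{eg}

\begin{thebibliography}{HIMO}

\bibitem[AI]{AI} T. Aihara, O. Iyama, {\em Silting mutation in triangulated categories}, J. London Math. Soc. 85 (2012).

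\bibitem[AG]{AG} M. Auslander, O. Goldman, {\em Maximal orders}, Trans. Amer. Math. Soc. 97 (1960).

\bibitem[BF]{BF} M. Ballard, D. Favero, {\em Hochschild dimensions of tilting objects}, Int. Math. Res. Not. (2012); arXiv:0905.1444.

\bibitem[Bei]{Bei} A. Beilinson, {\em Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978).

\bibitem[Bel]{Bel} P. Belmans, {\em Fanography}, \texttt{https://fanography.info}.

\bibitem[BS]{BS} S. Bloch, V. Srinivas, {\em Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983).

\bibitem[BP]{BP} A. Bondal, A. Polishchuk, {\em Homological properties of associative algebras: the method of helices}, Russian Acad. Sci. Izv. Math. 42 (1994).

\bibitem[BrS]{BrS} T. Bridgeland, D. Stern, {\em Helices on del Pezzo surfaces and tilting Calabi--Yau algebras}, Adv. Math. 224 (2010).

\bibitem[C]{C} D. Chan, {\em 2-hereditary algebras and almost Fano weighted surfaces}, J. Algebra 478 (2017).

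\bibitem[HIMO]{HIMO} M. Herschend, O. Iyama, H. Minamoto, S. Oppermann, {\em Representation theory of Geigle--Lenzing complete intersections}, Mem. Amer. Math. Soc. 285 (2023).

\bibitem[HIO]{HIO} M. Herschend, O. Iyama, S. Oppermann, {\em $n$-representation infinite algebras}, Adv. Math. 252 (2014).

\bibitem[HP]{HP} L. Hille, M. Perling, {\em Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier 64 (2014).

\bibitem[Huy]{Huy} D. Huybrechts, {\em Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[IP]{IP} V. Iskovskikh, Yu. Prokhorov, {\em Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[Kap]{Kap} M. Kapranov, {\em On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. 92 (1988).

\bibitem[KMV]{KMV} B. Keller, D. Murfet, M. Van den Bergh, {\em On two examples by Iyama and Yoshino}, Compos. Math. 147 (2011).

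\bibitem[K1]{K1} A. Kuznetsov, {\em An exceptional set of vector bundles on the varieties $V_{22}$}, Moscow Univ. Math. Bull. 51 (1996).

\bibitem[K2]{K2} A. Kuznetsov, {\em Derived categories of Fano threefolds}, Proc. Steklov Inst. Math. 264 (2009).

\bibitem[LVY]{LVY} Q. Liu, J. Vit\'oria, D. Yang, {\em Gluing silting objects}, Nagoya Math. J. 216 (2014).

\bibitem[MM]{MM} S. Mori, S. Mukai, {\em Classification of Fano 3-folds with $B_2\geq2$}, Manuscripta Math. 36 (1981); erratum, ibid. 110 (2003).

\bibitem[O1]{O1} D. Orlov, {\em Exceptional set of vector bundles on the variety $V_5$}, Moscow Univ. Math. Bull. 46 (1991).

\bibitem[O2]{O2} D. Orlov, {\em Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. 41 (1993).

\bibitem[PN]{PN} N. Prabhu-Naik, {\em Tilting bundles on toric Fano fourfolds}, J. Algebra 471 (2017); arXiv:1501.05871.

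\bibitem[T]{T} R. Tomonaga, {\em Weak del Pezzo surfaces are characterized by the existence of 2-tilting bundles}, arXiv:2510.26199.

\bibitem[VdB]{VdB} M. Van den Bergh, {\em Non-commutative crepant resolutions}, in: The legacy of Niels Henrik Abel, Springer, 2004.

\end{thebibliography}

\end{document}
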